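\documentclass[onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Automatic Peccei-Quinn symmetry and one-loop quark masses\\ in 3-3-1 models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a Peccei-Quinn symmetry can follow from the 3-3-1 gauge symmetry and renormalizability alone in a theory where every quark is massive. We show that it cannot if QCD is asymptotically free and all quark masses arise at tree level, for any scalar representations and any embedding of the electric charge. We then show that it can if some masses are radiative. Two scalar triplets and one 24-plet are added to the economical 3-3-1 model, with no new fermion and no imposed symmetry. The most general renormalizable Lagrangian has an anomalous $U(1)$, which is completely broken at the 3-3-1 scale. The three quarks that are massless at tree level acquire finite one-loop masses, which we give in closed form. The axion is invisible, with domain wall number one and $E/N=-4/3$. No colorless extension of the scalar sector by fewer multiplets achieves this.
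\end{abstract}

\maketitle

\section{\label{intro}Introduction}

The standard model (SM) explains neither the number of fermion families nor the absence of CP violation in strong interactions. Models based on $SU(3)_C\otimes SU(3)_L\otimes U(1)_X$ (3-3-1) address the first question through anomaly cancellation and the asymptotic freedom of QCD \cite{331}. The Peccei-Quinn (PQ) mechanism addresses the second through a global $U(1)$ with a color anomaly \cite{pq}. Since such a $U(1)$ is not exact, one would rather derive it than impose it. Following Georgi, Hall and Wise \cite{ghw}, we call a $U(1)$ acting by a phase on each multiplet \emph{automatic} if every gauge-invariant operator of dimension at most four is neutral under it.

The economical 3-3-1 model \cite{ecn} has an automatic PQ symmetry. Its fermions are
\be\label{ferm}
\begin{gathered}
\psi_L\sim(1,3,-1/3),\qquad e_R\sim(1,1,-1),\qquad u_R\sim(3,1,2/3),\qquad d_R\sim(3,1,-1/3),\\
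Q_{1L}=(u_1,d_1,U)_L\sim(3,3,1/3),\qquad
Q_{\alpha L}=(d_\alpha,-u_\alpha,D_\alpha)_L\sim(3,3^*,0),
\end{gathered}
\ee
with $\alpha=2,3$, three copies of $\psi_L$ and $e_R$, four of $u_R$ and five of $d_R$. Its scalars are
\be\label{scal}
\chi\sim(1,3,-1/3),\qquad \phi\sim(1,3,2/3).
\ee
The electric charge is $Q=T_3+\beta T_8+X$ with $\beta=-1/\sqrt3$.

Montero and S\'anchez-Vega found that a chiral $U(1)$ survives the vacuum expectation values (VEVs) of this model and keeps three quarks massless \cite{ms1}. Dong, Hung and Long argued instead that the PQ symmetry is completely broken and that these quarks get one-loop masses \cite{dhl}. The issue was settled in favor of massless quarks in Ref.~\cite{ms2}. The surviving generator has an off-diagonal part in the basis of Ref.~\cite{dhl}, where it was missed, and three right-handed quarks have no Yukawa coupling at all.

The remedies known to us give up the automatic symmetry. Some break it explicitly, by effective operators or vector-like fermions \cite{barreto}. Others add a third triplet $\eta$ and forbid the cubic term $\eta\phi\chi$ by an imposed symmetry. This is the route of Pal \cite{pal} and of later 3-3-1 axion models \cite{ms1,zn}. It has thus remained open whether a 3-3-1 model can combine the three properties sought in Ref.~\cite{dhl}: an automatic PQ symmetry, its complete breakdown, and masses for all quarks.

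In this paper we answer that question. With asymptotically free QCD, tree-level masses are incompatible with an automatic PQ symmetry (Theorem 1). With one-loop masses the three properties can be combined, using the fermions (\ref{ferm}) and a larger scalar sector (Theorem 2). An axion is then present, and it is invisible. The scalar sector is minimal (Theorem 3).

Several ingredients have precedents. Pal proposed a large $SU(3)_L$ multiplet, a decuplet, in place of a PQ-charged singlet \cite{pal}. Darm\'e, Nardi and Smarra proved a no-go theorem for automatic PQ symmetries from semisimple flavor gauge groups \cite{dns}. Finite loop masses for fermions that are massless at tree level go back to Ref.~\cite{rad}. They have been combined with an imposed PQ symmetry, for instance in Ref.~\cite{ma}.

Section \ref{model} gives the no-go theorem, the model, its vacuum and its axion. Section \ref{masses} computes the quark masses, and Sec.~\ref{con} concludes. Two pieces of group theory are deferred to the appendices.

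\section{\label{model}Peccei-Quinn symmetries and the model}

We write $H$ for the generator of an automatic $U(1)$. The color anomaly of the quarks is $\mathcal A=\mathrm{Tr}_L H-\mathrm{Tr}_R H$, the traces running over flavors. The $SU(3)_L$ representation $(p,q)$ is a traceless tensor with $p$ symmetric upper and $q$ symmetric lower indices. It contains one multiplet of weak isospin $(j+\ell)/2$ for each $0\le j\le p$ and $0\le\ell\le q$. In particular it has exactly one isosinglet. Components of triplets are written $\chi^{(i)}$, with $i=3$ the isosinglet.

\subsection{Tree-level masses exclude an automatic PQ symmetry}

\noindent\textbf{Theorem 1.} \emph{Consider a renormalizable 3-3-1 model with any $\beta$ and any scalar and fermion representations, whose vacuum preserves color and electric charge. Assume that}
\begin{enumerate}
\item[(i)] \emph{the one-loop coefficient $b_0$ of QCD is positive;}
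\item[(ii)] \emph{the color triplets form three SM families plus vector-like pairs, and the pairs get tree-level masses from bare terms and SM-singlet VEVs;}
\item[(iii)] \emph{the tree-level mass matrix of the colored fermions is nonsingular when only isosinglet and isodoublet VEVs are kept.}
\end{enumerate}
\emph{Then no automatic $U(1)$ has a color anomaly.}

\medskip
\noindent\emph{Proof.} We drop all VEVs of isospin one or more. Appendix \ref{reps} derives two facts from (i)--(iii).

First, the whole anomaly comes from quarks in $SU(3)_L$ singlets, triplets and antitriplets, whose own mass matrix $M$ is nonsingular. Up to conjugation, only scalars in the representations $1,3,6,8$ enter $M$.

Second, some scalar triplet $\chi$ has an SM-singlet VEV, and another triplet $\phi$ has a VEV not parallel to it. Then $\phi$ has a neutral isodoublet component. Indeed, either its VEV has such a component, or that of $\chi$ does and $X_\phi=X_\chi$. We label this component by $2$.

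Let $X_i$ be the $X$ charge of a triplet whose $i$th component is neutral. Then $X_1+X_2+X_3=0$, $X_1\ne X_2$, $X_\phi=X_2$ and $X_\chi=X_3$. Put
\be
h_3=H_\chi,\qquad h_2=H_\phi,\qquad h_1=-h_2-h_3,\qquad G=H-\mathrm{diag}(h_1,h_2,h_3),
\ee
where the last term acts as an $SU(3)_L$ generator. The composite triplet $\tilde\eta^{\,i}=\epsilon^{ijk}\phi^*_j\chi^*_k$ has dimension two and charges $X_1$ and $h_1$.

Take a neutral component of a scalar $\Sigma\ne\phi,\chi$ in one of the representations $1,3,6,8$. Contract $\Sigma$ with $\tilde\eta$, $\phi$, $\chi$ or their conjugates, according as the indices of that component are $1$, $2$, $3$. The result is gauge invariant. It is nonzero, since it reduces to the chosen component when $\phi$ and $\chi$ are the second and third basis vectors. Its dimension is at most four unless two indices equal $1$. It is then neutral under $H$, which means that $G$ annihilates the component.

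The diagonal components of an octet are also annihilated. They are neutral only if $X_\Sigma=0$, and then $\mathrm{Tr}\,\Sigma^2$ forces $H_\Sigma=0$. The components $\phi^{(2)}$ and $\chi^{(3)}$ are annihilated by definition. The components $\phi^{(3)}$ and $\chi^{(2)}$ are neutral only if $X_2=X_3$, and then $\chi^\dagger\phi$ forces $h_2=h_3$. The component $\phi^{(1)}$ is never neutral.

Two exceptions remain: the $11$ component of a sextet, and $\chi^{(1)}$ when $X_1=X_3$ and $h_1\ne h_3$. The first has isospin one and has been dropped. In the second case no sextet has a neutral $11$ component. If it did, its $13$ and $33$ components would be neutral too, giving $h_1+h_3=2h_3$. We may therefore remove $\langle\chi^{(1)}\rangle$ by a gauge rotation in the $1$--$3$ plane, which commutes with $Q$.

Thus $G$ annihilates every VEV in $M$, and $G_LM=MG_R$. Since $M$ is invertible, $\mathrm{Tr}_LG=\mathrm{Tr}_RG$. The $SU(3)_L$ part of $G$ is traceless on each multiplet, so $\mathcal A=0$. \hfill$\square$

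\subsection{The model}

We keep the fermions (\ref{ferm}) and $\beta=-1/\sqrt3$, and take the scalars
\be\label{new}
\chi\sim(1,3,-1/3),\qquad \phi_a\sim(1,3,2/3)\quad(a=0,1,2),\qquad S^{ijk}_l\sim(1,24,-2/3).
\ee
Here $S$ is in the representation $(3,1)$. No colored field is added, so $b_0=5$ as before.

\medskip
\noindent\textbf{Theorem 2.} \emph{The model (\ref{ferm}), (\ref{new}) has an automatic $U(1)_H$ with a color anomaly. There is a nonempty open set of its renormalizable couplings, containing points with an arbitrarily small ratio of the weak scale to the 3-3-1 scale, on which the following hold.}
\begin{enumerate}
\item[(a)] \emph{The global minimum of the tree-level potential breaks $SU(3)_L\otimes U(1)_X\otimes U(1)_H$ to $U(1)_Q$.}
\item[(b)] \emph{The only physical massless scalar is an axion. Its decay constant is set by the SM-singlet VEVs, its domain wall number is one, and $E/N=-4/3$.}
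\item[(c)] \emph{All nine quarks are massive. Three of the masses arise at one loop and are finite.}
\end{enumerate}

We prove the first assertion here, (a) and (b) in the next two subsections, and (c) in Sec.~\ref{masses}.

No fermion bilinear contains a 24-plet, so $S$ has no Yukawa coupling. The leptons couple only through $\bar\psi_L\phi_a e_R$ and $\epsilon\,\psi_L\psi_L\phi_a$. The most general quark couplings are
\be\label{yuk}
-\mathcal L_Y=\bar Q_{1L}\chi\,(y^Uu_R)+\bar Q_{\alpha L}\chi^*(y^D_\alpha d_R)
+\bar Q_{1L}\phi_a(h^d_a d_R)+\bar Q_{\alpha L}\phi_a^*(h^u_{a\alpha}u_R)+\mathrm{H.c.},
\ee
where the $y$'s and $h$'s are row vectors acting on the copies of $u_R$ or $d_R$. Invariance of (\ref{yuk}) gives, as in Refs.~\cite{ms1,dhl},
\be\label{anom}
\mathcal A=-(2H_\chi+H_\phi).
\ee
All the Yukawa couplings conserve the charge
\be\label{H}
H_\chi=H_{Q_1}=H_{d_R}=1,\qquad H=0\ \text{for every other multiplet},
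\ee
for which $\mathcal A=-2$.

Now consider a term of the potential. Let $n_\chi$ be its net number of $\chi$ fields, and let $n$ be its net number of the fields $\phi_a$ and $S^*$, which all have $X=2/3$. Invariance under $U(1)_X$ requires $n_\chi=2n$. For $n\neq0$ and dimension at most four, the only candidates are $\chi\chi\phi_a$, $\chi\chi S^*$ and their conjugates. But $\chi\chi$ is a pure sextet, and neither $\phi_a$ nor $S^*$ is an antisextet. Hence $n_\chi=0$ in every term, and $H$ is automatic.

The potential does contain the invariant
\be\label{J}
J=\epsilon_{ijk}\,\phi_0^{(i)}\,S^{jlm}_n\,S^{knp}_q\,(S^{lmp}_q)^*,
\ee
which ties the phase of $S$ to that of $\phi_0$. The automatic $U(1)$'s are therefore spanned by $X$, $H$ and baryon number. Lepton number is broken explicitly, so there is no Majoron.

\subsection{The vacuum}

Define a Hermitian matrix $\Omega$ and a quartic invariant $W$ by
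\be
\Omega_{ml}=\sum_{ijk}(S^{ijk}_m)^*S^{ijk}_l,\qquad
W=\frac65\,\chi^\dagger\chi\,\|S\|^2-\sum_{jkl}\big|\chi_i^*S^{ijk}_l\big|^2-\chi^\dagger\Omega\chi,
\ee
where $\|S\|^2=\mathrm{Tr}\,\Omega$. Let $\hat S$ be the SM-singlet tensor. Its nonzero components, up to permutations of the upper indices, are
\be
\hat S^{333}_3=1,\qquad \hat S^{331}_1=\hat S^{332}_2=-\frac12,\qquad\text{so that}\quad\|\hat S\|^2=\frac52 .
\ee
Appendix \ref{contr} shows that $W\ge0$. For $\chi$ along the third axis, $W$ is a positive definite form in the components of $S$ orthogonal to $\hat S$.

We first minimize the potential at the reference point
\begin{align}\label{V}
V={}&\lambda_1(\chi^\dagger\chi-w^2)^2+\lambda_2\Big(\|S\|^2-\frac52\sigma^2\Big)^2+\lambda_3W
+\lambda_4\sum_a(\phi_a^\dagger\phi_a)^2+\lambda_5|\chi^\dagger\phi_0|^2\nonumber\\
&+m_0^2\,\phi_0^\dagger\phi_0+\rho\,(J+J^*)+\sum_{r=1,2}\phi_r^\dagger(m_r^2+\kappa_r\Omega)\phi_r .
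\end{align}
All parameters are real, and all except $m_0^2$ and $\rho$ are positive. The omitted couplings are restored below.

For $m_0^2=\rho=0$ every term is nonnegative. The zeros of $V$ form the single symmetry orbit of
\be\label{first}
\chi=(0,0,w),\qquad S=\sigma\hat S,\qquad \phi_a=0 .
\ee
We fix the broken symmetries by keeping $\chi$ real along the third axis and the singlet of $S$ real. All the remaining fields are then massive, except the isodoublet $\varphi$ in $\phi_0$, whose potential is $\lambda_4|\varphi|^4$.

The quartic part of $V$ is positive definite, so for small $m_0^2$ and $\rho$ the global minimum stays near (\ref{first}). The implicit function theorem lets us eliminate the massive fields as $SU(2)_L\otimes U(1)_Y$-covariant functions of $\varphi$. In particular $\phi_1=\phi_2=0$, because (\ref{V}) is even in each of them.

The field $S$ contains two isodoublets, with neutral components $\delta_1=S^{133}_3$ and $\delta_2=S^{333}_1$. By Appendix \ref{contr}, the quadratic terms in the neutral isodoublet components are
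\be\label{quad}
\lambda_3w^2\Big(\frac13|\delta_1|^2+\frac15|\delta_2|^2\Big)+m_0^2|\varphi^{(2)}|^2
+\frac{\rho\sigma^2}{4}\Big[\varphi^{(2)}(5\delta_1-3\delta_2^*)+\mathrm{c.c.}\Big].
\ee
To first order in $\varphi$ we obtain
\be\label{delta}
\delta_2=-\delta_1^*=\xi\,\varphi^{(2)},\qquad \xi=\frac{15\rho\sigma^2}{4\lambda_3w^2}.
\ee
The potential left for $\varphi$ is $\mu^2|\varphi|^2+\lambda|\varphi|^4+O(|\varphi|^6)$. Here $\mu^2=m_0^2-\frac{8}{15}\lambda_3w^2\xi^2$, and $\lambda\to\lambda_4$ as $\rho\to0$.

Fix a small $\rho\ne0$ and take $\mu^2$ small and negative. The global minimum is then at $\langle\phi_0\rangle=(0,v,0)$ with $v^2\simeq-\mu^2/2\lambda$, and $v/w$ can be made arbitrarily small. In the $1$--$3$ block, Appendix \ref{contr} and (\ref{delta}) give
\be\label{Om}
\langle\Omega\rangle=\begin{pmatrix}\frac34\sigma^2&\frac52\xi\sigma v\\[2pt] \frac52\xi\sigma v&\sigma^2\end{pmatrix}+O(v^2).
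\ee
The off-diagonal entry will generate the quark masses.

The VEVs of $\chi$ and $\phi_0$ alone would preserve $Q$ and the combination $G=H-\mathrm{diag}(-1,0,1)$. This is the residual symmetry of Ref.~\cite{ms2}. However, $G\hat S=-2\hat S$, so only $Q$ survives here.

The minimum is a single orbit of the symmetry group, and the Hessian is positive in all directions transverse to it. By the implicit function theorem it persists, with the same unbroken group, when all the other gauge-invariant couplings are switched on with small coefficients. It remains global because the quartic part of $V$ is positive definite. This proves (a).

\subsection{The axion}

Nine generators are broken and eight gauge bosons become massive, so exactly one physical scalar is massless. It is the phase $\vartheta$ of the gauge-invariant operator
\be
\mathcal O=(S^{ijk}_l)^*\chi^i\chi^j\chi^k\chi_l^*,
\ee
which has $H=2$ and a nonzero VEV.

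Let $\gamma_\chi$ and $\gamma_S$ be the phases of the two SM-singlet VEVs. Their kinetic terms are $w^2(\partial\gamma_\chi)^2+\frac52\sigma^2(\partial\gamma_S)^2$, and $\vartheta=2\gamma_\chi-\gamma_S$. Removing the direction absorbed by the $Z'$ leaves $\frac12f_a^2(\partial\vartheta)^2$, with
\be
\frac1{f_a^2}=\frac{2}{w^2}+\frac{1}{5\sigma^2}
\ee
up to relative corrections that vanish with $v$. The axion is therefore invisible when $w$ and $\sigma$ are large.

The transformation $e^{itH}$ shifts $\vartheta$ by $2t$. Since $\mathcal A=-2$, it also shifts the QCD angle by $2t$ in magnitude. At $t=\pi$ it acts on the scalars as the gauge transformation $e^{3\pi iX}$, an identification of the kind used in Ref.~\cite{ls}. The vacua thus form one circle, around which the QCD angle winds once. The domain wall number is one.

In the usual normalization \cite{review}, the color and electromagnetic anomalies are
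\be
N=\frac{\mathcal A}{2}=-1,\qquad
E=3\Big[\Big(\frac49+\frac19+\frac49\Big)-5\cdot\frac19\Big]=\frac43 .
\ee
Adding gauge generators to $H$ changes neither of them, because the gauge anomalies cancel. Hence $E/N=-4/3$, which proves (b).

\subsection{Minimality}

\noindent\textbf{Theorem 3.} \emph{Extend the economical model by colorless scalars only. Suppose that it has an automatic PQ symmetry, that every quark is massive at some order of perturbation theory, and that the SM-singlet VEVs leave no anomalous $U(1)$ unbroken. Then the scalars include exactly one $(1,3,-1/3)$, at least three $(1,3,2/3)$, and a multiplet $(p,q)$ with $p+q\geq4$. If there is only one multiplet besides these triplets, its dimension is at least $24$.}

\medskip
\noindent\emph{Proof.} A second triplet $\chi'$ with $X=-1/3$ would allow both $\chi^\dagger\chi'$ and $\epsilon\,\chi\chi'\phi$. These force $\mathcal A=0$ by (\ref{anom}).

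With $n$ copies of $\phi$, the five $d_R$ enter the Yukawa couplings through only $n+2$ linear combinations. If $n\le2$, one of them has gauge interactions only, and it stays massless to all orders, as in Ref.~\cite{ms2}.

Next, add a multiple of $X$ to $H$ so that $H_\chi=0$. A multiplet $\Sigma$ in $(p,q)$ has an SM singlet only if $X_\Sigma=(q-p)/3$. The contraction $\Sigma^\dagger\chi^p\chi^{\dagger q}$ is then gauge invariant, so $H_\Sigma=0$ whenever $p+q\le3$. Breaking $H$ by an SM-singlet VEV therefore needs $p+q\ge4$.

The only such representations of dimension below 24 are $(4,0)$, $(5,0)$ and their conjugates, for which $|X_\Sigma|\ge4/3$. Suppose that one of them is the only multiplet besides the triplets. A single $\Sigma$ cannot be contracted with three or fewer triplets. In a renormalizable operator with several factors of $\Sigma$ or $\Sigma^\dagger$, the triplets cannot cancel the $X$ charge of a nonzero net number of $\Sigma$. The phase of $\Sigma$ is thus a separate automatic symmetry, with no anomaly. Subtracting it from $H$ gives an anomalous $U(1)$ that preserves all SM-singlet VEVs, contrary to the hypothesis. \hfill$\square$

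\medskip
The same reasoning applies to the decuplet of Ref.~\cite{pal}. Its $H$ and $X$ charges are both three times those of $\chi$, so it leaves an anomalous $U(1)$ unbroken down to the weak scale.

\section{\label{masses}Fermion masses}

In any vacuum that conserves $Q$, a gauge rotation and a unitary mixing of the $\phi_a$ bring the triplet VEVs to
\be
\langle\chi\rangle=(0,0,w),\qquad\langle\phi_0\rangle=(0,v,0),\qquad\langle\phi_1\rangle=\langle\phi_2\rangle=0 .
\ee
The charged leptons get tree-level masses from $\phi_0$. For generic Yukawa couplings so do the six quarks $U$, $D_\alpha$, $u_\alpha$ and $d_1$.

The left-handed zero modes are $u_{1L}$ and $d_{\alpha L}$. The right-handed ones are the vector $u_R^0$ annihilated by $y^U$ and $h^u_{0\alpha}$, and the two vectors $d^0_{jR}$ annihilated by $y^D_\alpha$ and $h^d_0$. In contrast with the economical model, these now have Yukawa couplings, namely to $\phi_1$ and $\phi_2$.

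\subsection{One-loop corrections}

At first order, the masses of the zero modes are the singular values of the zero-momentum self-energy projected on them. Only physical scalar loops contribute, for three reasons.
\begin{enumerate}
\item The right-handed zero modes are $SU(3)_L$ singlets, and their gauge couplings are diagonal. The fermion inside a gauge loop is therefore massless and cannot flip chirality.
\item They couple only to the scalars $\phi_1$ and $\phi_2$. These have no VEV and so contain no Goldstone boson.
\item The left-handed zero modes couple only to $\chi^{(1)}$ and to the charged fields $\phi_a^{(1)}$. No neutral scalar joins a left-handed to a right-handed zero mode, so there is no tadpole contribution and no counterterm.
\end{enumerate}

Write the quark couplings as $\bar q_L(M+\Gamma_A\zeta_A)q_R$, where the $\zeta_A$ are real scalars with squared mass matrix $\mathcal M^2$. Between zero modes, and with Euclidean momentum $p$, the correction is
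\be\label{loop}
\delta M=-\int\!\frac{d^4p}{(2\pi)^4}\;\Gamma_A\,M^\dagger(p^2+MM^\dagger)^{-1}\,\Gamma_B\,\big[(p^2+\mathcal M^2)^{-1}\big]_{AB}.
\ee
The internal quark must be massive. The vertex of the right-handed zero mode then involves a second or third scalar component, while that of the left-handed one involves a first component. The scalar propagator is thus off-diagonal and falls as $1/p^4$. The integral is finite, independent of the gauge, and continuous in the couplings.

We evaluate it for the potential (\ref{V}). We also take the tree-level mass terms to be diagonal in an orthonormal basis $(u^0,c,t,U)_R$ and $(d,d^0_1,d^0_2,D_2,D_3)_R$, with heavy masses $M_U$ and $M_{D_\alpha}$. A subscript on a Yukawa vector denotes its component in this basis.

The fields $\phi_r$ $(r=1,2)$ then mix with no other scalar. Their charged components $\phi_r^{(1)}$ and $\phi_r^{(3)}$ have the squared mass matrix $m_r^2+\kappa_r\langle\Omega\rangle$, with $\langle\Omega\rangle$ as in (\ref{Om}). Call its eigenvalues $m_{r\pm}^2$. The off-diagonal propagator is
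\be
-\frac{\kappa_r\langle\Omega_{13}\rangle}{(p^2+m_{r+}^2)(p^2+m_{r-}^2)} .
\ee

In the down sector, the only massive quark that joins the two vertices is $U$. In the up sector the only ones are the $D_\alpha$. Equation (\ref{loop}) gives
\begin{align}
(\delta M_d)_{\alpha j}&=\sum_{r=1,2}(h^u_{r\alpha})_U\,F_r(M_U)\,(h^d_r)_{d^0_j},\label{md}\\
\delta m_u&=\sum_{r=1,2}\ \sum_{\alpha=2,3}(h^d_r)_{D_\alpha}\,F_r(M_{D_\alpha})\,(h^u_{r\alpha})_{u^0}.\label{mu}
\end{align}
To leading order in $v$, the loop factor is
\be\label{F}
F_r(m)=\frac{5\,\kappa_r\,\xi\,\sigma\,m\,v}{32\pi^2}\;I(m^2,m_{r+}^2,m_{r-}^2),
\ee
where
\be
I(a,b,c)=\int_0^\infty\!\frac{x\,dx}{(x+a)(x+b)(x+c)}=\frac{a\ln a}{(a-b)(a-c)}+\text{cyclic}.
\ee

Since $I>0$, every $F_r$ is nonzero for small $v$. The matrix (\ref{md}) is a product of three $2\times2$ matrices, so
\be
\det\delta M_d=F_1(M_U)\,F_2(M_U)\,\det\big[(h^u_{r\alpha})_U\big]\,\det\big[(h^d_r)_{d^0_j}\big].
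\ee
This and (\ref{mu}) are both nonzero for generic $h^u_r$ and $h^d_r$. By the continuity of the vacuum and of (\ref{loop}), they remain nonzero in a full neighborhood in the space of renormalizable couplings. This proves (c) and completes Theorem 2.

The natural assignment places $(u,d)$ in $Q_1$. Then $d$, $c$ and $t$ have tree-level masses, while $u$, $s$ and $b$ have one-loop masses.

At leading order this imposes no relation on the masses or the mixing. To see this, count $h^d_0$ as a quantity of one-loop order. Equation (\ref{md}) then holds for all three light $d_R$ and gives two arbitrary rows of the light down-quark mass matrix. The third row is set freely by $h^d_0$. The couplings that fix $m_c$, $m_t$ and $m_u$ are independent of these.

For $M_U^2\simeq\kappa_r\sigma^2\gg m_r^2$, Eq.~(\ref{F}) gives $F_r\approx10^{-2}\sqrt{\kappa_r}\,\xi v$. The bottom mass therefore calls for couplings of order one. Our proof that the minimum is global assumes small $\xi$, and we do not claim a numerical fit to the data.

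\subsection{Effective mass operators}

The one-loop masses correspond to the dimension-five operators of Ref.~\cite{dhl}, now multiplied by the axion phase:
\be\label{eff}
e^{i\vartheta}\,\epsilon\,\bar Q_{1L}\,\phi_0^*\chi^*\,u_R,\qquad\qquad
e^{-i\vartheta}\,\epsilon\,\bar Q_{\alpha L}\,\phi_0\,\chi\,d_R .
\ee
The phases are fixed by $H$ invariance. Thus $\det M_u\propto e^{i\vartheta}$ and $\det M_d\propto e^{-2i\vartheta}$. The total winding has magnitude one, and
\be
\frac EN=\frac{3\,(4/9-2/9)}{(1-2)/2}=-\frac43,
\ee
which checks the results of Sec.~\ref{model}.

Without the phases, the operators (\ref{eff}) are gauge invariant and carry the charges $\pm\mathcal A$. Hence no enlargement of the scalar sector of the economical model can make a PQ symmetry automatic beyond dimension four. Our model reaches this limit. It explains the origin of the symmetry, but it does not protect the axion against Planck-suppressed operators \cite{quality}, which must be assumed to be sufficiently small.

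\section{\label{con}Conclusions}

The question of an automatic PQ symmetry with massive quarks in 3-3-1 models has the following answer.
\begin{enumerate}
\item With asymptotically free QCD and tree-level quark masses, no such symmetry exists, whatever the representations and the value of $\beta$.
\item With the fermions of the economical model, four scalar triplets and one 24-plet, the symmetry is automatic and completely broken.
\item In that model the three quarks that are massless at tree level get the finite one-loop masses (\ref{md}) and (\ref{mu}).
\item The axion is invisible, with domain wall number one and $E/N=-4/3$. There is no Majoron.
\item Among colorless extensions of the scalar sector, this one has the fewest multiplets, and its 24-plet cannot be replaced by a smaller representation.
\end{enumerate}

The picture proposed in Ref.~\cite{dhl} thus fails with two scalar triplets but can be realized with a larger scalar sector. The costs are a physical axion, a 3-3-1 scale far above collider energies, and the usual tuning of the Higgs mass. We have not studied the neutrino spectrum or the flavor-changing axion couplings implied by the family-dependent charges (\ref{H}).

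\appendix

\section{\label{reps}Representations}

We derive the two facts used in the proof of Theorem 1. Let $N_q$ be the number of Dirac color triplets. Since $b_0\le11-2N_q/3$, hypothesis (i) gives $N_q\le16$.

Among the left-handed quark multiplets, let $s_L$ count the $SU(3)_L$ singlets and $t_L$ the triplets and antitriplets. Let $k_L$ count the other representations with $pq=0$, and $n_L$ those with $pq\neq0$. Define the right-handed numbers in the same way, and write $\Delta s=s_L-s_R$, and so on. Counting isosinglets and isodoublets in three families gives
\be\label{count}
\Delta s+\Delta t+\Delta k+\Delta n=-6,\qquad \Delta t+\Delta k+2\Delta n=3 .
\ee
Hence $s_R-s_L=9-n_L+n_R$.

A right-handed singlet has mass terms only with left-handed singlets and, through triplet VEVs, with left-handed triplets and antitriplets. We treat scalar antitriplets as conjugates of triplets. If the triplet VEVs span a space of dimension $d\le3$, only $d$ components of each left-handed triplet or antitriplet take part. So (iii) requires
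\be\label{rank}
d\,t_L\ge9-n_L+n_R .
\ee
We also have $16\ge N_q\ge3t_L+6k_L+8n_L$.

This bound gives $n_L\le2$, so (\ref{rank}) gives $t_L\ge3$, and the bound then forces $n_L=0$. It also gives $t_L\le5$, so that $d\ge2$. Moreover $s_R-s_L\ge9$, whereas by (ii) only six right-handed isosinglets are massless before electroweak breaking. Some scalar triplet must therefore have an SM-singlet VEV. Together with $d\geq2$, this is the second fact.

If $k_L=0$, there is no left-handed quark of isospin one or more. By (ii) there is no right-handed one either, so only singlets, triplets and antitriplets occur.

Otherwise $N_q\le16$ allows a single left-handed sextet or antisextet $\Psi_L$, with $t_L=3$. By (ii) there is then exactly one right-handed isotriplet and no higher isospin. By (\ref{rank}), $n_R=0$, so this isotriplet lies in a sextet or antisextet $\Psi_R$. Then (\ref{count}) gives $t_R=0$ and $s_R=s_L+9$.

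The right-handed singlets are now exactly as numerous as the left-handed components to which they can couple. The mass matrix is therefore block triangular, and both diagonal blocks are nonsingular. One block is $\bar\Psi_L\Psi_R$. Comparing the traces of $Q$ on its two sides shows that $\Psi_L$ and $\Psi_R$ have equal $X$.

If they lie in the same representation, a bare mass is allowed, and $H_{\Psi_L}=H_{\Psi_R}$. If they lie in conjugate representations, (ii) requires their isotriplets to be paired by an SM-singlet VEV. Up to conjugation, the scalar $\Sigma$ concerned lies in
\be
6\otimes6=(4,0)\oplus(2,1)\oplus(0,2).
\ee
The isosinglet of $(p,q)$ has $T_8=(q-p)/\sqrt3$, while the product of two isotriplets has $T_8=2/\sqrt3$. So $\Sigma$ is an antisextet with $X=0$. The cubic term $\det\Sigma$ is then allowed, so $H_\Sigma=0$, and again $H_{\Psi_L}=H_{\Psi_R}$. In both cases $\Psi$ does not contribute to the anomaly.

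Finally, $N_q\ge9$ leaves $b_0\le5$. A Weyl fermion in a color representation larger than the triplet lowers $b_0$ by at least $5/3$, so any such fermion is an $SU(3)_L$ singlet. Its mass comes from bare terms or from gauge-singlet scalars, whose linear terms in the potential make them neutral under $H$. By (iii), these fermions contribute no anomaly. This proves the first fact.

\section{\label{contr}Contractions}

Set $\chi=(0,0,1)$. The 24-plet splits into eight inequivalent $SU(2)_L\otimes U(1)_Y$ multiplets, labeled by $j=0,\dots,3$ and $\ell=0,1$. The quadratic form $W$ is therefore a multiple of $\|S\|^2$ on each of them, and it does not mix them.

For $\|S\|=1$, let $\nu_+$ and $\nu_-$ be the mean numbers of upper and of lower indices equal to $3$. Then
\be
\nu_+-\nu_-=2-j+\ell,\qquad W=\frac65-\frac{\nu_+}{3}-\nu_- .
\ee

For $\ell=1$, the highest-weight tensor has $j$ upper indices $1$, the other upper indices $3$, and lower index $2$. Thus $\nu_-=0$.

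For $\ell=0$, normalize to unity the component with the same upper indices and lower index $3$. Replacing one upper $3$ and the lower $3$ both by $1$ gives a component $x_1$, and replacing both by $2$ gives a component $x_2$. Tracelessness requires $1+x_1+x_2=0$, and the highest-weight condition requires $x_1=(j+1)x_2$. Counting permutations, we find
\be
\|S\|^2=\binom3j\frac{5}{j+2},\qquad \nu_-=\frac{j+2}{5}.
\ee

It follows that
\be
\frac{W}{\|S\|^2}=\frac{j}{15}\quad(\ell=0),\qquad\qquad \frac{W}{\|S\|^2}=\frac{3+5j}{15}\quad(\ell=1).
\ee
This is positive except on the singlet $\hat S$. The isodoublet with $(j,\ell)=(1,0)$ has $\|S\|^2=5|\delta_1|^2$, and the one with $(j,\ell)=(0,1)$ has $\|S\|^2=|\delta_2|^2$. This gives the first term of (\ref{quad}).

Next expand (\ref{J}) around $S=\sigma\hat S$. By hypercharge conservation, the terms linear in $\varphi^{(2)}$ and in the fluctuation of $S$ are $\sigma^2\varphi^{(2)}(c_1\delta_1+c_2\delta_2^*)$. Setting $l=m=p=3$ and $q=1$ in (\ref{J}) gives
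\be
c_2=\hat S^{333}_3\hat S^{133}_1-\hat S^{133}_1\hat S^{313}_1=-\frac34 .
\ee
The coefficient of $\phi_0$ in $J$ has no SM-singlet component. It therefore vanishes at $\sigma\hat S$, and by covariance on the whole $SU(3)_L$ orbit of that tensor. A real rotation by a small angle $\theta$ in the $1$--$3$ plane produces $(\delta_1,\delta_2)=\sigma\theta\,(3/2,5/2)$. Hence $3c_1+5c_2=0$ and $c_1=5/4$, which gives the last term of (\ref{quad}).

Finally, to first order in the isodoublets,
\be
\Omega_{11}=\frac34\sigma^2,\qquad\Omega_{33}=\sigma^2,\qquad
\Omega_{31}=(S^{333}_3)^*S^{333}_1+3\,(S^{133}_3)^*S^{133}_1=\sigma\Big(\delta_2-\frac32\delta_1^*\Big).
\ee
Inserting (\ref{delta}) gives (\ref{Om}).

\end{document}
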